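\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\pO}{\partial \Omega}
\newcommand{\p}{\partial}

\begin{document}

\title{A sharp form of Friedlander's inequality on bounded open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedlander's inequality $\mu_{k+1}\le\lambda_k$ compares the Neumann and Dirichlet eigenvalues of a domain $\Omega\subset\bbR^n$, and is never an equality when $n\ge2$. We ask how much energy can be added to the Neumann problem before it fails. To measure this, we surround $\Omega$ by a massless medium of stiffness $t$. We prove that the inequality persists, for every bounded open set and every index, precisely when $t\le1$. For $t=1$ and $k=1$ equality characterizes the ball among connected sets. The proof uses no plane waves: it builds a trial space from the inverse of the Dirac operator. We give applications to the Dirichlet-to-Neumann map, to nonlocal Robin problems, and to Newtonian and logarithmic potentials.
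\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\bbR^n$ be a bounded domain, with Dirichlet eigenvalues $\lambda_1\le\lambda_2\le\cdots$ and Neumann eigenvalues $0=\mu_1\le\mu_2\le\cdots$. The minimax principle gives $\mu_k\le\lambda_k$, and one would like to understand how much more is true, and which features of Euclidean space are responsible for it.

The simplest example is an interval, where differentiation takes nonconstant Neumann eigenfunctions to Dirichlet eigenfunctions, so that $\mu_{k+1}=\lambda_k$. In higher dimensions Payne \cite{P55} and Levine and Weinberger \cite{LW86} used derivatives of eigenfunctions to obtain $\mu_{k+n}\le\lambda_k$ on convex domains. Convexity is needed there to fix the sign of a boundary term.

Friedlander \cite{F91} proved $\mu_{k+1}\le\lambda_k$ with no curvature assumption. He identified the difference between the Neumann and Dirichlet Morse indices of $-\Delta-\lambda$ with the Morse index of the Dirichlet-to-Neumann map, then tested this map on a plane wave. Filonov \cite{F04} simplified the argument and showed that the inequality is strict for $n\ge2$, and Mazzeo \cite{M91} studied it on curved spaces. Larger shifts of the index have since been found for simply connected planar domains by Rohleder \cite{R25}, and for the first eigenvalue by Tang and Zhang \cite{TZ26} and Filonov \cite{F26}.

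The plane wave argument has a limitation of a different kind. The form $\int_\Omega(|\nabla v|^2-\lambda|v|^2)$ vanishes on a plane wave, so this test function leaves no room for a positive boundary term. Accordingly, in the extension to nonlocal Robin conditions by Gesztesy and Mitrea \cite{GM09} the boundary term is required to be nonpositive on plane waves. Since the inequality is strict there must be some room, and the question is whether it has a description that is uniform in the domain and the index.

We answer this question in terms of the Dirichlet energy outside $\Omega$. Let $\nu_k(t)$ be the minimax values of the quotient
\begin{align}\label{quotient}
 \frac{\int_\Omega|\nabla w|^2+t\int_{\bbR^n\setminus\Omega}|\nabla w|^2}{\int_\Omega|w|^2},
\end{align}
with no condition imposed on $w$ at infinity. On a Lipschitz domain $t=0$ gives the Neumann problem. Our main result is that
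\[
 \nu_{k+1}(1)\le\lambda_k
\]
for every bounded open set and every $k$. In other words, Friedlander's inequality remains true when each trial function is charged for its energy on all of $\bbR^n$. The ball gives equality for $k=1$, and for each $k$ the statement is false if $1$ is replaced by any larger value of $t$.

The proof returns to the one-dimensional argument, with the Dirac operator in place of $d/dx$. We apply the inverse of this operator on $\bbR^n$ to the Dirichlet eigenfunctions, so no boundary terms appear. The closest earlier ideas are Rohleder's use of vector fields with Dirichlet eigenfunctions as components \cite{R25}, and the use of $\p_1+i\p_2$ by Levitin and Polterovich \cite{LP26} to compare buckling and Dirichlet eigenvalues in the plane. As noted in \cite{LP26}, no scalar operator plays this role when $n\ge3$. A matrix operator suffices here because it multiplies the dimensions on both sides by the same factor. For the planar Cauchy transform, a related characterization of the disk by the first Dirichlet eigenvalue is due to Kalaj \cite{K26}.

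We should be clear about the scope of the result. We have not found the question above posed in print. Our theorem strengthens the Neumann form rather than the shift of the index, so it does not prove the conjecture that $\mu_{k+n}\le\lambda_k$ on all domains. If $w$ is required to vanish at infinity and $n\ge3$, we obtain the inequality only for $k=1$.

\subsection*{Outline of the paper}
Section \ref{sec:definitions} contains the definitions and the precise statements. The trial space is built in Section \ref{sec:trial} and used in Section \ref{sec:proof} to prove the inequality and its corollaries. Section \ref{sec:equality} deals with sharpness and the case of equality. The spectral theory of \eqref{quotient} is collected in Appendix \ref{app:forms}.

\section{Definitions and statement of results}\label{sec:definitions}

\subsection{The eigenvalue problem}
In what follows $n\ge2$, and $\Omega\subset\bbR^n$ is nonempty, bounded and open. Nothing is assumed about $\pO$ unless we say so. We write $\langle\cdot,\cdot\rangle_\Omega$ and $\|\cdot\|_\Omega$ for the inner product and norm of $L^2(\Omega)$, and omit the subscript for $L^2(\bbR^n)$. Elements of $L^2(\Omega)$ and $H^1_0(\Omega)$ are extended by zero.

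The natural domain for \eqref{quotient} is the space
\[
 \cE=\left\{w\in H^1_{\mathrm{loc}}(\bbR^n):\nabla w\in L^2(\bbR^n)\right\},
\]
which contains $H^1_0(\Omega)$ and the constant functions. For $t>0$ and $w,v\in\cE$ we set
\[
 D_t(w,v)=\int_\Omega\nabla w\cdot\nabla\bar v+t\int_{\bbR^n\setminus\Omega}\nabla w\cdot\nabla\bar v,
\]
and abbreviate $D_t(w)=D_t(w,w)$. We call $w\in\cE\setminus\{0\}$ an eigenfunction, with eigenvalue $\nu$, if
\begin{align}\label{weak}
 D_t(w,v)=\nu\langle w,v\rangle_\Omega\quad\text{for all }v\in\cE.
\end{align}
When $t=1$ this implies $-\Delta w=\nu\chi_\Omega w$ on $\bbR^n$.

\begin{prop}\label{spectral}
For each $t>0$ the eigenvalues of \eqref{weak} form a sequence $0=\nu_1(t)<\nu_2(t)\le\cdots$ tending to $\infty$, with real eigenfunctions $w_1=1,w_2,\ldots$. If $w\in\cE$ is orthogonal in $L^2(\Omega)$ to $w_1,\ldots,w_k$, then
\begin{align}\label{rayleigh}
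 D_t(w)\ge\nu_{k+1}(t)\|w\|_\Omega^2.
\end{align}
Moreover, $\nu_k(t)\le\lambda$ if and only if $D_t(w)\le\lambda\|w\|_\Omega^2$ on some $k$-dimensional subspace of $\cE$.
\end{prop}

The proof is in Appendix \ref{app:forms}. It follows that $\nu_k(t)$ is nondecreasing in $t$. Restricting trial functions to $\Omega$ gives $\mu_k\le\nu_k(t)$, where $\mu_k$ is the $k$th minimax value of the Rayleigh quotient on $H^1(\Omega)$.

\subsection{The potential operator}
Let $\Phi$ be the usual fundamental solution of $-\Delta$, equal to $-\frac1{2\pi}\log|x|$ if $n=2$ and to a positive multiple of $|x|^{2-n}$ otherwise, and write $Gf=\Phi*f$. We denote by $L^2_0(\Omega)$ the functions in $L^2(\Omega)$ with mean zero, and by $\Pi$ restriction to $\Omega$ followed by orthogonal projection onto $L^2_0(\Omega)$. The next result is also proved in Appendix \ref{app:forms}.

\begin{prop}\label{potential}
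If $f\in L^2(\bbR^n)$ has compact support and integral zero, then $Gf\in\cE$ and
\begin{align}\label{green}
 D_1(Gf,v)=\int_{\bbR^n}f\bar v\quad\text{for all }v\in\cE.
\end{align}
The operator $\Pi G$ on $L^2_0(\Omega)$ is compact and positive, and its $k$th largest eigenvalue is $1/\nu_{k+1}(1)$.
\end{prop}

\subsection{Statement of results}
We can now state the inequality.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\bbR^n$ be a bounded open set. Then
\begin{align}\label{main}
 \mu_{k+1}\le\nu_{k+1}(t)\le\lambda_k
\end{align}
for every $k\ge1$ and every $t\in(0,1]$.
\end{theorem}

The range of $t$ cannot be enlarged, at any index.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item If $\Omega$ is connected, then $\nu_2(1)=\lambda_1$ if and only if $\Omega$ is a ball with a relatively closed set of capacity zero removed.
\item For each $k\ge1$, the supremum of $\nu_{k+1}(1)/\lambda_k$ over bounded open sets is $1$.
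\item For each $k\ge1$ and $t>1$, there is a union of $k$ disjoint balls for which $\nu_{k+1}(t)>\lambda_k$.
\end{enumerate}
\end{theorem}

Friedlander's theorem can be phrased as the existence of a solution to the Helmholtz equation with negative energy. Our first corollary says that this negative energy outweighs the cost of extending the solution to $\bbR^n$.

\begin{cor}\label{cor:DtN}
Suppose $\lambda>0$ is not a Dirichlet eigenvalue. Then there exists $w\in\cE$ with $-\Delta w=\lambda w$ in $\Omega$ and
\[
 \int_\Omega\left(|\nabla w|^2-\lambda|w|^2\right)<-\int_{\bbR^n\setminus\Omega}|\nabla w|^2.
\]
\end{cor}

When $\pO$ is Lipschitz this is a statement about boundary operators. For $f\in H^{1/2}(\pO)$ let
\[
 \Lambda_{\mathrm{ext}}(f)=\inf\left\{\int_{\bbR^n\setminus\Omega}|\nabla w|^2:w\in\cE,\ w|_{\pO}=f\right\},
\]
and let $\Lambda_\lambda$ be the quadratic form of the Dirichlet-to-Neumann map for $-\Delta-\lambda$ on $\Omega$. It was shown in \cite{F91} that $\Lambda_\lambda$ has a negative direction. By Corollary \ref{cor:DtN}, so does $\Lambda_\lambda+\Lambda_{\mathrm{ext}}$. We likewise obtain Friedlander's inequality for a class of boundary conditions with positive energy.

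\begin{cor}\label{cor:Robin}
Suppose $\pO$ is Lipschitz, and let $\Theta$ be a quadratic form on $H^{1/2}(\pO)$ with $\Theta\le\Lambda_{\mathrm{ext}}$. Then the minimax values $\theta_k$ of
\[
 \frac{\|\nabla v\|_\Omega^2+\Theta(v|_{\pO})}{\|v\|_\Omega^2}
\]
on $H^1(\Omega)$ satisfy $\theta_{k+1}\le\lambda_k$ for all $k\ge1$.
\end{cor}

The last two applications concern operators defined on the whole space.

\begin{cor}\label{cor:Newton}
The $k$th largest eigenvalue of $\Pi G$ on $L^2_0(\Omega)$ is at least $1/\lambda_k$. If $n\ge3$, the second largest eigenvalue of the Newtonian operator $\chi_\Omega G$ on $L^2(\Omega)$ is at least $1/\lambda_1$.
\end{cor}

For comparison, when $n\ge3$ the Newtonian operator dominates the inverse of the Dirichlet Laplacian, and interlacing then bounds the $k$th eigenvalue of $\Pi G$ below by $1/\lambda_{k+1}$. The corollary shows that the constraint can be imposed without losing an index. We do not know whether the second assertion extends to higher eigenvalues.

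\begin{cor}\label{cor:well}
If $n=2$ and $\lambda>\lambda_k$, then $-\Delta-\lambda\chi_\Omega$ has at least $k+1$ negative eigenvalues on $L^2(\bbR^2)$.
\end{cor}

\section{Construction of the trial space}\label{sec:trial}
The trial functions will take values in $\bbC^N$, where $N=2^n$. All norms and forms are extended to such functions by summing over components. The goal of this section is the following.

\begin{prop}\label{trial}
For each $k\ge1$ there is a subspace $Y\subset\cE\otimes\bbC^N$ of dimension $N(k+1)$ such that $D_1(w)\le\lambda_k\|w\|_\Omega^2$ for all $w\in Y$.
\end{prop}

\subsection{The Dirac operator}
Starting from the matrices
\[
 A=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
we define $\gamma_j=Z^{\otimes(j-1)}\otimes A\otimes I^{\otimes(n-j)}$ for $1\le j\le n$. These are Hermitian $N\times N$ matrices with $\gamma_j\gamma_l+\gamma_l\gamma_j=2\delta_{jl}$. The operator
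\[
 \cD=-i\sum_{j=1}^n\gamma_j\p_j
\]
is formally selfadjoint, and $\cD^2=-\Delta$. Its symbol at $\xi$ is $|\xi|$ times a unitary matrix. By Plancherel's theorem, the equation $\cD\psi=0$ has no nonzero solution in $L^2(\bbR^n;\bbC^N)$, and
\begin{align}\label{isometry}
 \|\cD\psi\|=\|\nabla\psi\|
\end{align}
for $\psi\in H^1(\bbR^n;\bbC^N)$.

If $\psi\in H^1_0(\Omega;\bbC^N)$, then $\cD\psi$ vanishes almost everywhere outside $\Omega$ and has integral zero. Proposition \ref{potential} therefore allows us to define
\[
 T\psi=G(\cD\psi)\in\cE\otimes\bbC^N.
\]

\begin{lemma}\label{inverse}
Let $\psi\in H^1_0(\Omega;\bbC^N)$ and $c\in\bbC^N$, and set $w=T\psi+c$. Then $\cD w=\psi$ on $\bbR^n$, and
\[
 D_1(w)=\langle\cD\psi,w\rangle_\Omega=\|\psi\|^2.
\]
\end{lemma}

\begin{proof}
The function $\cD w-\psi$ is square integrable on $\bbR^n$, and
\[
 \cD(\cD w-\psi)=-\Delta w-\cD\psi=0,
\]
hence $\cD w=\psi$. Applying \eqref{green} to each component, with $f=\cD\psi$ and $v=w$, gives $D_1(w)=\langle\cD\psi,w\rangle_\Omega$. Since $\psi\in H^1_0(\Omega;\bbC^N)$ we can integrate by parts, and find $\langle\cD\psi,w\rangle_\Omega=\langle\psi,\cD w\rangle_\Omega=\|\psi\|^2$.
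\end{proof}

\subsection{The energy identity}
The next lemma compares the two eigenvalue problems. It is important that the constant $c$ is arbitrary, since this is the source of the shift in the index.

\begin{lemma}\label{identity}
With $w$ as in Lemma \ref{inverse} and $\lambda>0$,
\begin{align}\label{energy}
 D_1(w)-\lambda\|w\|_\Omega^2=\frac1\lambda\left(\|\nabla\psi\|^2-\lambda\|\psi\|^2\right)-\frac1\lambda\|\lambda w-\cD\psi\|_\Omega^2.
\end{align}
\end{lemma}

\begin{proof}
Lemma \ref{inverse} and \eqref{isometry} give
\[
 \frac1\lambda\|\lambda w-\cD\psi\|_\Omega^2=\lambda\|w\|_\Omega^2-2\|\psi\|^2+\frac1\lambda\|\nabla\psi\|^2.
\]
The right-hand side of \eqref{energy} is therefore $\|\psi\|^2-\lambda\|w\|_\Omega^2$, and $\|\psi\|^2=D_1(w)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trial}]
Let $E$ be the complex span of the first $k$ Dirichlet eigenfunctions, and define
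\[
 Y=\left\{T\psi+c:\psi\in E\otimes\bbC^N,\ c\in\bbC^N\right\}.
\]
If $T\psi+c=0$, then $\psi=0$ by Lemma \ref{inverse}, and so $c=0$. Thus $\dim Y=Nk+N$. Every $\psi\in E\otimes\bbC^N$ satisfies $\|\nabla\psi\|^2\le\lambda_k\|\psi\|^2$, so the right-hand side of \eqref{energy} is nonpositive when $\lambda=\lambda_k$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
It remains to pass from vector-valued functions to scalar ones, which is done by counting dimensions. By monotonicity we may take $t=1$.

Let $Y$ be the space from Proposition \ref{trial}. Requiring each of the $N$ components of $w$ to be orthogonal in $L^2(\Omega)$ to $w_1,\ldots,w_k$ imposes $Nk$ linear conditions, so some nonzero $w\in Y$ satisfies all of them. Summing \eqref{rayleigh} over the components, we obtain
\[
 \nu_{k+1}(1)\|w\|_\Omega^2\le D_1(w)\le\lambda_k\|w\|_\Omega^2.
\]
If $\|w\|_\Omega$ were zero, then $w$ would be a constant that vanishes on $\Omega$, which is impossible. Therefore $\nu_{k+1}(1)\le\lambda_k$, and the theorem is proved.

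We now deduce the corollaries.

\begin{proof}[Proof of Corollary \ref{cor:DtN}]
Let $k\ge0$ be the number of Dirichlet eigenvalues below $\lambda$, and write $Q(w,v)=D_1(w,v)-\lambda\langle w,v\rangle_\Omega$. By Theorem \ref{thm:main}, or because $\nu_1(1)=0$ if $k=0$, the form $Q$ is negative definite on the span of $w_1,\ldots,w_{k+1}$.

The Dirichlet problem for $-\Delta-\lambda$ is uniquely solvable. Each $v\in\cE$ can thus be written uniquely as $v=u+w$, where $u\in H^1_0(\Omega)$ and $w$ is $Q$-orthogonal to $H^1_0(\Omega)$. The latter condition means that $-\Delta w=\lambda w$ in $\Omega$. Choose a nonzero $v$ in the above span for which $u$ is orthogonal to the first $k$ Dirichlet eigenfunctions. Then $Q(u,u)\ge0$, hence $Q(w,w)=Q(v,v)-Q(u,u)<0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Robin}]
For $w\in\cE$ we have $\|\nabla w\|_\Omega^2+\Theta(w|_{\pO})\le D_1(w)$. Using the restrictions of $w_1,\ldots,w_{k+1}$ as trial functions gives $\theta_{k+1}\le\nu_{k+1}(1)$.
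\end{proof}

The next proof, and the analysis of equality below, rely on some identities for the first eigenfunction. Let $u\ge0$ be a Dirichlet eigenfunction for $\lambda_1$, and set $U=Gu$. Then $\p_ju\in L^2_0(\Omega)$ and $G(\p_ju)=\p_jU$. Since $-\Delta U=u$, we have
\begin{align}\label{trace}
 \sum_{j=1}^n\left(\|\p_ju\|^2-\lambda_1\langle G\p_ju,\p_ju\rangle_\Omega\right)=\lambda_1\|u\|^2-\lambda_1\langle\nabla U,\nabla u\rangle_\Omega=0.
\end{align}
The symmetry of $G$ gives $\langle\p_jU,u\rangle_\Omega=\langle\p_ju,U\rangle_\Omega$, while integration by parts gives the same relation with the opposite sign. Together with $\int u\,\p_ju=0$, this shows
\begin{align}\label{odd}
 \langle\p_jU,u\rangle_\Omega=\langle U,\p_ju\rangle_\Omega=\langle u,\p_ju\rangle_\Omega=0.
\end{align}
If $n\ge3$, the decay of $U$ implies $\|\nabla U\|^2=\langle U,u\rangle_\Omega$, and so
\begin{align}\label{strict}
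 \lambda_1\langle U,u\rangle_\Omega-\|u\|^2=\frac1{\lambda_1}\|\nabla(\lambda_1U-u)\|^2>0.
\end{align}
The inequality is strict because $U$ is positive and tends to zero at infinity, whereas $u$ has compact support.

\begin{proof}[Proof of Corollary \ref{cor:Newton}]
The first statement combines Theorem \ref{thm:main} with Proposition \ref{potential}. For the second we adapt Payne's argument for the buckling problem (see \cite{P55,LP26}). By \eqref{trace} there is an index $j$ such that the form $\lambda_1\langle Gf,f\rangle_\Omega-\|f\|^2$ is nonnegative at $f=\p_ju$. This function is not zero, as $u$ has compact support. By \eqref{odd} and \eqref{strict}, the form is nonnegative on the two-dimensional span of $u$ and $\p_ju$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:well}]
The form $D_1(w)-\lambda\|w\|_\Omega^2$ is negative definite on the span of $w_1,\ldots,w_{k+1}$. By \eqref{representation} below, these functions are bounded outside a ball. Let $\eta_R$ equal $1$ for $|x|\le R$, equal $2-\log|x|/\log R$ for $R\le|x|\le R^2$, and vanish for $|x|\ge R^2$. In the plane $\|\nabla\eta_R\|\to0$, so $\nabla(\eta_Rw_j)\to\nabla w_j$ in $L^2(\bbR^2)$. For large $R$ the functions $\eta_Rw_j$ therefore span a $(k+1)$-dimensional negative subspace of $H^1(\bbR^2)$. The essential spectrum of the operator is $[0,\infty)$, and the claim follows.
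\end{proof}

\section{The case of equality}\label{sec:equality}
In this section we prove Theorem \ref{thm:sharp}. We first compute the spectrum of one ball, then treat several balls, and finish with the rigidity statement.

\subsection{The ball}\label{ss:ball}
Let $\Omega$ be the unit ball, so that $\lambda_1=\alpha^2$, where $\alpha$ is the first positive zero of the Bessel function $J_{n/2-1}$. The problem \eqref{weak} is invariant under rotations. Each eigenvalue $\nu=\kappa^2>0$ thus has an eigenfunction $f(r)Y_\ell$, with $Y_\ell$ a spherical harmonic of degree $\ell$ and
\[
 f(r)=r^{1-n/2}J_m(\kappa r),\qquad m=\ell+\frac n2-1,
\]
for $r<1$.

If $\ell=0$, taking $v=1$ in \eqref{weak} shows that the eigenfunction has mean zero on $\Omega$. Hence $f'(1^-)=0$, which means $J_{n/2}(\kappa)=0$, and so $\kappa>\alpha$.

If $\ell\ge1$, finiteness of the energy forces $f(r)=f(1)r^{2-n-\ell}$ for $r>1$. The transmission condition $f'(1^-)=tf'(1^+)$ and the identity $\kappa J_m'(\kappa)+mJ_m(\kappa)=\kappa J_{m-1}(\kappa)$ give
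\begin{align}\label{bessel}
 \kappa J_{m-1}(\kappa)+(t-1)(\ell+n-2)J_m(\kappa)=0.
\end{align}
The first positive zero of $J_m$ increases strictly with $m$. For $0<\kappa\le\alpha$ we therefore have $J_m(\kappa)>0$ and $J_{m-1}(\kappa)\ge0$, and the latter vanishes only if $\ell=1$ and $\kappa=\alpha$. Together with Theorem \ref{thm:main}, this yields
\begin{align}\label{ball}
 \nu_2(1)=\alpha^2,\qquad\nu_2(t)>\alpha^2\quad\text{for }t>1.
\end{align}
Removing a relatively closed set of capacity zero changes neither $H^1_0(\Omega)$ nor the quotient \eqref{quotient}, so one direction of Theorem \ref{thm:sharp}(1) is proved.

\subsection{Several balls}
Fix $t\ge1$, and let $\nu^*$ be the value of $\nu_2(t)$ for the unit ball $B_1$. For $R>1$ define
\[
 \nu^R=\inf\left\{\int_{B_1}|\nabla w|^2+t\int_{B_R\setminus B_1}|\nabla w|^2:w\in H^1(B_R),\ \int_{B_1}w=0,\ \int_{B_1}|w|^2=1\right\}.
\]
Clearly $\nu^R\le\nu^*$. Almost minimizing functions are bounded in $H^1$ on each fixed ball as $R\to\infty$, by the Poincar\'e inequality. A subsequence converges weakly in $H^1_{\mathrm{loc}}$ and strongly in $L^2(B_1)$. Applying \eqref{rayleigh} to the limit, we conclude that $\nu^R\to\nu^*$.

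Now let $\Omega$ be a union of $k$ unit balls whose centers are more than $2R$ apart, so that $\lambda_k=\alpha^2$. Any $(k+1)$-dimensional subspace of $\cE$ contains a nonzero $w$ with mean zero on each ball. For this function $D_t(w)\ge\nu^R\|w\|_\Omega^2$, hence $\nu_{k+1}(t)\ge\nu^R$. Parts (2) and (3) of Theorem \ref{thm:sharp} follow from \eqref{ball} and Theorem \ref{thm:main} on taking $R$ large.

\subsection{Rigidity}
For the rest of the section $\Omega$ is connected and $\nu_2(1)=\lambda_1=:\lambda$. The first eigenfunction $u$ is positive on $\Omega$ and bounded, so $U=Gu$ is of class $C^1$ on $\bbR^n$. We start by showing that equality leads to a free boundary problem.

\begin{lemma}\label{freeboundary}
There is a constant $c_0$ such that $V=\lambda U-c_0$ satisfies $V=u$ on $\Omega$ and $V\le0$ almost everywhere outside $\Omega$. In particular, $u=V_+$ and $\chi_\Omega=\chi_{\{V>0\}}$ almost everywhere.
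\end{lemma}

\begin{proof}
By Proposition \ref{potential}, the operator $I-\lambda\Pi G$ is nonnegative on $L^2_0(\Omega)$. Each term of the sum in \eqref{trace} must then vanish, so each $\p_ju$ lies in the kernel of this operator. This means that $\p_j(\lambda U-u)$ is constant on $\Omega$. Multiplying by $u$ and using \eqref{odd}, we see that the constant is zero. As $\Omega$ is connected, $\lambda U-u$ equals a constant $c_0$ there.

We claim that $V$ is negative outside a large ball. If $n=2$, this holds because $U\to-\infty$. If $n\ge3$, then $U\to0$, and \eqref{strict} gives $c_0\int_\Omega u>0$.

It follows that $\varphi=(V-u)_+$ is a compactly supported element of $H^1(\bbR^n)$. It vanishes on $\Omega$, while $u$ and $\nabla u$ vanish almost everywhere outside $\Omega$. Therefore
\[
 \|\nabla\varphi\|^2=\int_{\bbR^n}\nabla(V-u)\cdot\nabla\varphi=\lambda\int_{\bbR^n}u\varphi=0,
\]
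and so $\varphi=0$.
\end{proof}

We next compare $V$ with its reflections, as in the method of moving planes \cite{S71}. The planes do not have to be moved, because the hypothesis on $\nu_2(1)$ already limits the number of negative directions. We use the weak unique continuation property in the following form: if $q$ is bounded and $w\in H^1_{\mathrm{loc}}(\bbR^n)$ solves $-\Delta w=qw$ and vanishes on a nonempty open set, then $w=0$ (see, for example, \cite{JK85}).

\begin{lemma}\label{radial}
The function $u$ is radial about its center of mass.
\end{lemma}

\begin{proof}
Choose the origin so that $\int xu=0$. Let $e$ be a unit vector and $\sigma$ the reflection in $e^\perp$. The function
\[
 W=V-V\circ\sigma=\lambda G(u-u\circ\sigma)
\]
is odd under $\sigma$ and of class $C^1$, and it belongs to $\cE$ by Proposition \ref{potential}. Let $W^1$ and $W^2$ be the restrictions of $W_+$ to $\{x\cdot e>0\}$ and $\{x\cdot e<0\}$, extended by zero. Both lie in $\cE$, since $W$ vanishes on $e^\perp$.

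Where $W>0$ we have $V_+-(V\circ\sigma)_+\le\chi_{\{V>0\}}W$. Lemma \ref{freeboundary} and \eqref{green} then give
\[
 D_1(W^i)=D_1(W,W^i)=\lambda\int_{\bbR^n}(u-u\circ\sigma)W^i\le\lambda\|W^i\|_\Omega^2
\]
for $i=1,2$.

Suppose neither $W^1$ nor $W^2$ is zero. Some nonzero real combination $w$ of the two has mean zero on $\Omega$, and $D_1(w)\le\lambda\|w\|_\Omega^2$ because they live on opposite half-spaces. By \eqref{rayleigh}, the form $D_1-\lambda\langle\cdot,\cdot\rangle_\Omega$ is nonnegative on functions with mean zero on $\Omega$. Hence $w$ is orthogonal, with respect to this form, to all such functions. It is also orthogonal to the constants, so it satisfies \eqref{weak} with $t=1$ and $\nu=\lambda$. Thus $-\Delta w=\lambda\chi_\Omega w$ on $\bbR^n$. But $w$ vanishes on the nonempty open set $\{W<0\}$, which contradicts unique continuation.

Consequently $W$ does not change sign on $\{x\cdot e>0\}$, and neither does $u-u\circ\sigma=V_+-(V\circ\sigma)_+$. Since
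\[
 \int_{\{x\cdot e>0\}}(x\cdot e)(u-u\circ\sigma)=\int_{\bbR^n}(x\cdot e)u=0,
\]
we obtain $u=u\circ\sigma$. This holds for every $e$, so $u$ is radial.
\end{proof}

By Lemma \ref{radial}, the function $V$ is radial. It is also superharmonic, hence nonincreasing in $|x|$. The set $B=\{V>0\}$ is therefore a ball, and it contains $\Omega$. The quasicontinuous representative of a function in $H^1_0(\Omega)$ vanishes outside $\Omega$, except on a set of capacity zero (see Chapter 3 of \cite{HP18}). For $u$ this representative is $V_+$, which is positive on $B$. Thus $B\setminus\Omega$ has capacity zero, and the proof of Theorem \ref{thm:sharp} is complete.

\appendix

\section{The spectrum of the weighted problem}\label{app:forms}
Here we prove the two propositions from Section \ref{sec:definitions}. The arguments are standard, but we include them because no regularity is assumed of $\pO$ and no decay is imposed at infinity.

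\begin{proof}[Proof of Proposition \ref{spectral}]
If $B$ is a ball containing $\Omega$, the Poincar\'e inequality on $B$ gives
\[
 \|w\|_{H^1(B)}^2\le C\left(D_t(w)+\|w\|_\Omega^2\right)
\]
for a constant $C=C(B,\Omega,t)$. It follows that $\cE$ is a Hilbert space with inner product $D_t(w,v)+\langle w,v\rangle_\Omega$. By Rellich's theorem on $B$, the restriction map $r\colon\cE\to L^2(\Omega)$ is compact.

The operator $r^*r$ is thus compact and nonnegative, and it has infinite rank. Equation \eqref{weak} is equivalent to $(1+\nu)r^*rw=w$. All of the assertions now follow from the spectral theorem and the minimax principle for $r^*r$, together with the fact that $D_t(w)=0$ only for constant $w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{potential}]
We have $Gf\in H^2_{\mathrm{loc}}(\bbR^n)$ and $-\Delta Gf=f$. Since $f$ has integral zero, $Gf=O(|x|^{1-n})$ and $\nabla Gf=O(|x|^{-n})$ at infinity. In particular, $Gf\in\cE$.

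Given $v\in\cE$, let $c_R$ be its mean over the annulus $A_R=\{R<|x|<2R\}$. Choose a cutoff $\eta_R$ that equals $1$ on $B_R$, vanishes outside $B_{2R}$, and satisfies $0\le\eta_R\le1$ and $|\nabla\eta_R|\le C/R$. Testing the equation against $\eta_R(v-c_R)$, we find for large $R$ that
\[
 \int_{\bbR^n}f\bar v=\int_{\bbR^n}\eta_R\nabla Gf\cdot\nabla\bar v+\int_{A_R}\overline{(v-c_R)}\,\nabla Gf\cdot\nabla\eta_R.
\]
The Poincar\'e inequality on $A_R$ bounds the last term by $C\|\nabla Gf\|_{L^2(A_R)}\|\nabla v\|$. This tends to zero, which proves \eqref{green}.

Taking $v=Gf$ shows that $\Pi G$ is positive on $L^2_0(\Omega)$. It is compact because $G$ maps $L^2(\Omega)$ boundedly into $H^2(B)$ for any ball $B$. If $w$ solves \eqref{weak} with $t=1$ and $\nu>0$, then $f=\chi_\Omega w$ is a nonzero element of $L^2_0(\Omega)$, and \eqref{green} implies
\begin{align}\label{representation}
 w=\nu Gf+\text{constant}.
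\end{align}
Hence $f=\nu\Pi Gf$. Conversely, if $f=\nu\Pi Gf$, there is a unique constant for which \eqref{representation} agrees with $f$ on $\Omega$, and the resulting function solves \eqref{weak}. The two eigenvalue problems therefore correspond, with multiplicities.
\end{proof}

\end{document}
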